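\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}

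\title{Topology of Quantum Control Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every $n$-level quantum system driven by one real field, we prove that the fields of a fixed large duration $T$ implementing a given gate form a path-connected set. This set has the homotopy groups of the loop space of $\SU(n)$ in a range that grows linearly with $T$. For every controllable system, connectedness holds up to an error that tends to zero as $T\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

A closed quantum system with $n\geq2$ levels, driven by a real field $u$, evolves by the Schr\"odinger equation
\[ i\dot U(t)=(H_0+u(t)H_1)\,U(t),\qquad U(0)=1, \]
where $H_0$ and $H_1$ are traceless Hermitian matrices. The system is called controllable if $iH_0$ and $iH_1$ generate the Lie algebra $\mathfrak{su}(n)$. In that case every gate $W\in\SU(n)$ is implemented by some field, and the shape of the set of all such fields is a basic question in the theory of control landscapes \cite{DR,RHR}. On the basis of numerical experiments, Fan, Wu, Ho, Bhole and Rabitz \cite{FW} conjectured that, for a controllable system and a fixed duration, the set of optimal fields, or \emph{top manifold}, is path-connected. We prove this for almost every system and all large durations, and we compute the higher homotopy groups as well.

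Fix $p\in[1,\infty]$ and let $\cU_T=L^p([0,T],\R)$, with its norm topology. The endpoint map is
\[ E_T:\cU_T\lr\SU(n),\qquad E_T(u)=U(T). \]
Let $\Omega_W$ be the space of all continuous paths $[0,T]\to\SU(n)$ from $1$ to $W$; it has the homotopy type of the loop space $\Omega\SU(n)$. Solving the equation defines the trajectory map $E_T^{-1}(W)\to\Omega_W$. Recall that a map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

\begin{theorem}\label{thm:main}
For almost every pair $(H_0,H_1)$ of traceless Hermitian matrices, and for almost every pair of traceless real symmetric matrices, there is $T_0>0$ with the following property. If $k\geq1$ and $T\geq(2k+3)T_0$, then $E_T$ has the homotopy lifting property for compact polyhedra of dimension at most $k$, and the trajectory map
\[ E_T^{-1}(W)\lr\Omega_W \]
is $k$-connected for every $W\in\SU(n)$. In particular, for $T\geq5T_0$ all the level sets $E_T^{-1}(W)$ are non-empty and path-connected.
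\end{theorem}

It follows that for $T\geq 5T_0$ the preimage of every path-connected subset of $\SU(n)$ is path-connected. This covers the three top manifolds considered in \cite{FW}: those of transition probabilities, of observables and of gates. No regularity is assumed. Singular controls exist, and can even be suboptimal local maxima \cite{FS}; they are included in the statement.

The proof first lifts homotopies approximately, and then removes the error by inserting small loops of adjustable area. The second step adapts the technique of area controllers, used for Engel knots in \cite{CP}. In our setting the drift $H_0$ cannot be switched off, so a loop has to be assembled from variations spread along the trajectory. Lemma \ref{lem:area} shows that this can be done, with positive area, once the trajectory is long enough.

The linear range in Theorem \ref{thm:main} is of optimal order, and $E_T$ is never a Serre fibration; see Subsection \ref{ssec:end}. The constant $T_0$ comes from a compactness argument and is not explicit. For the controllable systems in the exceptional null set we do not decide whether the level sets are connected. For these, Theorem \ref{thm:all} shows that two fields implementing the same gate are joined by fields whose error is as small as we wish, provided $T$ is large.

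The endpoint map is known to be a fibration when the controlled vector fields are bracket-generating without the help of the drift. This is due to Sarychev \cite{Sa} for driftless systems, and to Dominy--Rabitz \cite{DR} and Boarotto--Lerario \cite{BL} in the presence of a drift; see also \cite{CMS}. That hypothesis requires at least two fields. For one field, connectedness was proved in \cite{DR} when $n=2$ and the duration is allowed to vary, and the case of more levels was left open there, with singular controls named as a possible obstacle. To our knowledge, no case with one field and $n\geq3$ was known.

\section{Preliminaries}

We write $G=\SU(n)$, $\fg=\mathfrak{su}(n)$ and $d=\dim\fg$. The inner product $\langle X,Y\rangle=-\tr XY$ defines a bi-invariant distance on $G$. Put $A=iH_0$ and $B=iH_1$. The curve $g=U^{-1}$ solves
\[ \dot g=g(A+uB),\qquad g(0)=1. \]
Since inversion is an isometry, from now on the endpoint map is $E(u)=g(T)$.

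\subsection{Variations}

Let $v(t)=\int_0^tu$. The classical Goh transformation reads
\begin{equation}\label{eq:goh}
g=he^{vB},\qquad \dot h=h\Ad_{e^{vB}}A.
\end{equation}
The curve $h$ has speed $|A|$, however large $u$ may be. Define
\[ b(t)=\Ad_{g(t)}B=\Ad_{h(t)}B,\qquad c(t)=\dot b(t)=\Ad_{g(t)}[A,B]. \]
The \emph{size} of a time interval $I$ is $|I|+\osc_Iv$. It is continuous in the ends of $I$ and subadditive. By \eqref{eq:goh}, the oscillations of $g$, $b$ and $c$ on $I$ are at most a constant times its size, with a constant independent of $u$.

For $w\in\cU_T$ set $Y_u(w)=E(u+w)E(u)^{-1}$. This is the value at time $T$ of the solution of $\dot y=y\,wb$, $y(0)=1$. Say that $w$ \emph{precedes} $w'$ if their supports lie in $[0,t]$ and $[t,T]$ for some $t$. In that case
\begin{equation}\label{eq:product}
Y_u(w+w')=Y_u(w)Y_u(w').
\end{equation}
Uniformly in $u$, for small $w$ we have
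\begin{equation}\label{eq:magnus}
Y_u(w)=\exp\big(L_uw+Q_u(w)+O(\|w\|_{L^1}^3)\big),
\end{equation}
where
\[ L_uw=\int w(t)b(t)\,dt,\qquad Q_u(w)=\frac12\iint_{s<t}w(s)w(t)\,[b(s),b(t)]\,ds\,dt. \]
Both $L_u$ and $Q_u$ depend continuously on $u$. Their kernels are continuous, so they extend to finite signed measures, and these extensions are limits of their values on mollifications. If $m$ precedes $m'$, then
\begin{equation}\label{eq:cross}
Q_u(m+m')=Q_u(m)+Q_u(m')+\tfrac12[L_um,L_um'].
\end{equation}
For variations supported in $[t_0,t_1]$, the maps $Y_u,L_u,Q_u$ are the conjugates by $g(t_0)$ of those of the restricted control. Thus statements proved for all controls of a given duration apply to every subinterval of that length.

Each $\mu\in\fg$ defines an area form and a seminorm,
\[ \omega_\mu(X,Y)=\langle\mu,[X,Y]\rangle,\qquad \|X\|_\mu^2=\langle|\ad_\mu|X,X\rangle\leq|[\mu,X]|\,|X|, \]
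where $|\ad_\mu|=(-\ad_\mu^2)^{1/2}$. They are the symplectic form and the norm of a Hermitian structure on $\fg/\ker\ad_\mu$, whose complex structure is $\ad_\mu|\ad_\mu|^{-1}$.

\subsection{$\e$--lifts}

Let $P$ be a compact polyhedron. A \emph{lifting problem} over $P$ consists of continuous maps $u:P\to\cU_T$ and $f:P\times[0,1]\to G$ with $f_0=E\circ u$.

\begin{definition}
An $\e$--lift of $(u,f)$ is a homotopy $u_s:P\to\cU_T$ with $u_0=u$ and $\dist(E\circ u_s,f_s)<\e$ everywhere. The pair $(A,B)$ is $\e$--tracking in time $T$ if, for every $u\in\cU_T$ and every $\xi\in\fg$ with $|\xi|\leq1$, there is a continuous path $w_s\in\cU_T$ such that
\[ w_0=0,\qquad \dist(Y_u(w_s),e^{s\xi})<\e\quad\text{for all }s\in[0,1]. \]
\end{definition}

Tracking involves no parameters, but it suffices for families, because different parts of $P$ can be served by different intervals of time. We use the following standard fact. If $\dim P\leq k$, every open cover of $P$ has a subordinate finite partition of unity $(\rho_\nu)$ with \emph{colours} $j(\nu)\in\{0,\dots,k\}$, such that at each point at most one function of each colour is non-zero. To obtain it, take the barycentric coordinates of the barycentric subdivision of a fine triangulation, and colour each barycentre by the dimension of its simplex.

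\begin{proposition}\label{prop:lifts}
Suppose that $(A,B)$ is $\e$--tracking in time $T_*$ and that $\e'=(k+1)\e\leq1/2$. If $T\geq(k+1)T_*$ and $\dim P\leq k$, then every lifting problem over $P$ has a $4\e'$--lift.
\end{proposition}

\begin{proof}
First consider $f_s=e^{s\xi}E(u)$, where $\xi:P\to\fg$ is continuous and $|\xi|\leq1$. For $z_0\in P$ and $0\leq j\leq k$, choose a path $w_s^{z_0,j}$ starting at $0$ and supported in $[jT_*,(j+1)T_*]$, such that
\[ \dist\big(Y_{u(z)}(w_s^{z_0,j}),e^{s\xi(z)}\big)<\e\quad\text{for all }s\in[0,1] \]
holds at $z=z_0$. These inequalities persist in a neighbourhood of $z_0$. Take a coloured partition of unity with $\rho_\nu$ supported in the neighbourhood of $z_\nu$, and put
\[ u_s(z)=u(z)+\sum_\nu w^{z_\nu,j(\nu)}_{s\rho_\nu(z)}. \]
By \eqref{eq:product}, $E(u_s(z))E(u(z))^{-1}$ is a product of at most $k+1$ factors, which are $\e$-close to the elements $e^{s\rho_\nu(z)\xi(z)}$. Hence $u_s$ is an $\e'$--lift.

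In general, choose $0=s_0<\dots<s_N=1$ so that each path $f_s(z)$ moves by less than $\e'$ on each $[s_{i-1},s_i]$. Suppose the lift is built up to $s_{i-1}$, with error less than $\e'$ at that value. Then $f_{s_i}=e^\xi E(u_{s_{i-1}})$ with $\xi$ continuous and $|\xi|<2\e'$. The first case extends the lift over $[s_{i-1},s_i]$. The error is less than $4\e'$ throughout, and less than $\e'$ at $s_i$.
\end{proof}

\subsection{Non--degenerate pairs}

Theorem \ref{thm:main} will be proved for the following class of systems.

\begin{definition}\label{def:nondeg}
The pair $(A,B)$ is non--degenerate if:
\begin{itemize}
\item[(a)] The group $e^{\R B}$ is dense in a maximal torus $K\subset G$, and no off-diagonal entry of $A$ vanishes in an eigenbasis of $B$.
\item[(b)] There is $\kappa>0$ with the following property. For every control, every interval $I$ of size $1$, and every unit vector $\mu$ with $\langle\mu,b\rangle\equiv0$ on $I$, there are $s,t\in I$ and $X,Y\in\{b,c\}$ with $|\omega_\mu(X(s),Y(t))|\geq\kappa$.
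\end{itemize}
\end{definition}

Condition (b) excludes, uniformly, a strong form of the Goh condition along singular controls. Such degeneracies are known to be absent for generic smooth vector fields \cite{CJT}. Those transversality arguments do not apply to the finite-dimensional family of invariant systems, so we argue by specialization.

\begin{proposition}\label{prop:generic}
In both the Hermitian and the real symmetric case, almost every pair is non--degenerate.
\end{proposition}

\begin{proof}
For almost every $B$, the only rational relation among the eigenvalues is that their sum is zero. Condition (a) then holds for $A$ outside finitely many proper subspaces. Assume (a). If $n=2$, a unit vector $\mu$ orthogonal to $b(t)$ and $c(t)$ is parallel to $[b(t),c(t)]$, so (b) holds with $\kappa=|[B,[A,B]]|$. Let $n\geq3$.

Consider triples $(A,B,D)$ in $\mathfrak{sl}_n(\C)$ with $A,B$ linearly independent. An irreducible closed analytic subset $Z\subset\SL_n(\C)$ of positive dimension, with $1\in Z$, will be called a \emph{Goh variety} of the triple if:
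\begin{itemize}
\item[(i)] $T_gZ\cap g(\C A+\C B)\neq0$ at every smooth point $g\in Z$;
\item[(ii)] some non-zero $\mu\in\mathfrak{sl}_n(\C)$ satisfies $\tr(\mu X)=\tr(\mu[X,Y])=0$ for all $X,Y\in\{\Ad_gB,\Ad_gD:g\in Z\}$.
\end{itemize}

\smallskip
\emph{Step 1: if} (b) \emph{fails, then $(A,B,[A,B])$ has an algebraic Goh variety.}
Take counterexamples $(u_j,I_j,\mu_j)$ for $\kappa=1/j$. After translating time and conjugating $\mu_j$, we have $I_j=[0,\tau_j]$, $g_j(0)=1$ and $|v_j|\leq1$. We may assume that $\mu_j\to\mu$. Since also $\langle\mu_j,c_j\rangle\equiv0$, the identities in (ii) hold on the set of limits of sequences $g_j(t_j)$, $t_j\in I_j$. After passing to a subsequence, this set contains a curve $\sigma$ of one of two kinds.

If the $v_j$ are not equicontinuous, they oscillate by some fixed $\theta_0>0$ on intervals whose lengths tend to zero. By \eqref{eq:goh} we obtain an arc $\sigma(\theta)=g_0e^{\theta B}$, $0\leq\theta\leq\theta_0$. If they are equicontinuous, then $\tau_j$ is bounded away from zero. The Arzel\`a--Ascoli theorem then gives a curve $\sigma=he^{vB}$, where $v$ is continuous and $h$ is a $C^1$ solution of the equation in \eqref{eq:goh}. In this case
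\[ \sigma(t_0)^{-1}\sigma(t)=1+(t-t_0)A+(v(t)-v(t_0))B+o\big(|t-t_0|+|v(t)-v(t_0)|\big). \]
In both cases, at every point $g$ of $\sigma$ some limit of unit secants lies in $g(\R A+\R B)$.

Restrict $\sigma$ to a subinterval for which the Zariski closure $Z$ of its image is minimal. Every smaller subinterval has the same closure, so $Z$ is irreducible. Condition (ii) passes to $Z$. Condition (i) holds at the smooth points of $Z$ lying on $\sigma$. These are Zariski dense, so it holds at all smooth points. A left translation of $Z$, with the corresponding conjugation of $\mu$, gives $1\in Z$.

\smallskip
\emph{Step 2: specialization.}
Let $r=n-1$, and let $\alpha_1,\dots,\alpha_r$ be the simple roots. Choose traceless diagonal matrices $A_*,B_*$ for which the $2r$ numbers $\alpha_l(A_*),\alpha_l(B_*)$ are algebraically independent over $\Q$. Let $D_*$ be the antisymmetric matrix with all entries above the diagonal equal to $1$. There is a symmetric matrix $A_1$ with zero diagonal such that $[A_1,B_*]=D_*$.

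Let $\mathbf V$ be $\mathfrak{sl}_n(\C)$ in the Hermitian case, and its subspace of symmetric matrices in the real symmetric case. Call a point of $\mathbf V^2$ \emph{general} if its coordinates in a rational basis are algebraically independent over $\Q$. The general points are dense and form one orbit under the field automorphisms of $\C$. Our pairs range over a real form of $\mathbf V^2$, so almost all of them are general.

Suppose that (b) fails for a general pair. Field automorphisms preserve (i) and (ii), as well as dimension and degree. By Step 1, for every general pair $(A',B')$ the triple $(A',B',[A',B'])$ has an algebraic Goh variety, of one fixed dimension $e$ and one fixed degree. Choose general pairs $(A_j,B_j)$ within $j^{-2}$ of $(A_*+A_1/j,B_*)$, with Goh varieties $Z_j$. Rescaling the third matrix does not affect (ii), and
\[ \big(A_j,\,B_j,\,j[A_j,B_j]\big)\lr(A_*,B_*,D_*). \]
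As their degree is fixed, the $Z_j\subset\C^{n^2}$ have locally uniformly bounded volume. By Bishop's compactness theorem \cite[\S\S15--16]{Ch}, a subsequence converges, as currents, to a positive holomorphic cycle of pure dimension $e$ whose support is the limit set of the $Z_j$. Let $Z$ be a component through $1$. It satisfies (ii), with a limit of the normalized $\mu_j$.

Condition (i) for $Z_j$ says that $\Theta|_{Z_j}=0$ whenever $\Theta$ is a wedge product of $e$ left-invariant holomorphic $1$-forms annihilating $A_j$ and $B_j$. Equivalently, $\int_{Z_j}\chi\, i^{e^2}\Theta\wedge\bar\Theta=0$ for all test functions $\chi\geq0$. Choosing convergent bases of the annihilators, we pass to the limit in these equations. Each component of the limit contributes non-negatively, so $Z$ satisfies (i). Thus $(A_*,B_*,D_*)$ has a Goh variety.

\smallskip
\emph{Step 3: $(A_*,B_*,D_*)$ has no Goh variety.}
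Suppose that it has one. By (i), that variety contains a non-constant holomorphic curve $g_0\exp(t(s)A_*+v(s)B_*)$, with $t(0)=v(0)=0$. Absorb $g_0$ into $\mu$. Let $M$ be the Zariski closure of the curve $\exp(tA_*+vB_*)$ in the diagonal torus $\mathbf T\cong(\C^*)^r$ of $\operatorname{PGL}_n(\C)$. It is irreducible, and the identities (ii) hold on it.

We claim that $\dim M\geq r-1$. Ax's theorem \cite{Ax} says that if $\rho\geq1$ power series without constant term are linearly independent over $\Q$, then they and their exponentials generate a field of transcendence degree at least $\rho+1$ over $\C$. Apply it to a maximal independent subset of the functions $y_l=\alpha_l(A_*)t+\alpha_l(B_*)v$, whose exponentials are the coordinates of our curve. If $t$ and $v$ are linearly independent over $\C$, then $\rho=r$, and $\C(y_1,\dots,y_r)$ has transcendence degree at most $2$. If they are proportional, that degree is $1$. In this case $\rho\geq r-1$, since by the choice of $A_*,B_*$ no non-zero combination of them is annihilated by two independent integral combinations of roots. The claim follows in both cases.

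Consider the Laurent polynomial $F(z)=\tr(\mu\Ad_zD_*)$, whose exponents are roots. Let $\partial$ be the invariant derivation of $\mathbf T$ in the direction $B_*$. By (ii), both $F$ and $\partial F=\tr(\mu[B_*,\Ad_zD_*])$ vanish on $M$. We show that $F=0$. This is clear if $M=\mathbf T$. Otherwise $M=\{R=0\}$ with $R$ irreducible. The orbits of $\partial$ are Zariski dense, so $\partial$ is not tangent to $M$, that is, $R\nmid\partial R$. Therefore $R^2\mid F$.

Suppose $F\neq0$. Take an edge of the Newton polytope of $R$, and a linear functional which is generic among those maximized along that edge. The corresponding initial form of $F$ is divisible by the square of the initial form of $R$, which is not a monomial. On the other hand, its exponents are collinear roots. All roots lie on a sphere, so it has at most two terms, and is therefore square-free. This contradiction shows that $F=0$. Hence $\mu$ is diagonal.

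Finally, differentiate $\tr(\mu[\Ad_zD_*,\Ad_{z'}D_*])=0$ with respect to $z$ at a smooth point $z=z'$ of $M$. If the tangent vector is identified with a traceless diagonal matrix $X$, we obtain
\[ 0=\tr\big(\mu[[X,D_*],D_*]\big)=-2n\tr(\mu X). \]
Since $\mu\neq0$ and $\dim M\geq r-1$, the variety $M$ is a hypersurface with all tangent spaces equal to $\mu^\perp$. But $\tr(\mu B_*)=0$ by (ii), so $\partial$ is tangent to $M$, which we have seen to be impossible.
\end{proof}

\section{Approximation and Correction}\label{sec:proof}

Fix a non--degenerate pair $(A,B)$. To solve a lifting problem we divide $[0,T]$ into two parts. On the later part we construct an $\e$--lift, with $\e$ arbitrarily small; this uses condition (a). On the earlier part we cancel the error exactly; this uses condition (b). What has to be shown in each case is that the time needed depends neither on the controls nor on $\e$.

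\subsection{Two Area Lemmas}

The first lemma finds a closed polygon of positive area whose sides have prescribed directions, in a prescribed order. It is a quantitative form of the relation between the Morse index and the length of a monotone curve of Lagrangian subspaces, developed by Agrachev \cite{Ag}; see also \cite{AB}.

\begin{lemma}\label{lem:area}
Let $q>0$ and $\mu,X_1,\dots,X_N\in\fg$, with $\|X_i\|_\mu\leq1$. Suppose that
\[ \sum_{i<N}|\omega_\mu(X_i,X_{i+1})|>2\pi d+2\sqrt{\pi dqN}. \]
Then there is a non-zero $x\in\R^N$ such that
\[ \sum_ix_iX_i\in\ker\ad_\mu,\qquad \sum_{i<j}x_ix_j\,\omega_\mu(X_i,X_j)\geq q|x|^2. \]
\end{lemma}

\begin{proof}
Work in the Hermitian space $V=\fg/\ker\ad_\mu$, write $\omega=\omega_\mu$, and suppose there is no such $x$. Define symplectic maps $S(\tau)$, $0\leq\tau\leq N$, by $S(0)=1$ and
\[ \dot Sy=q^{-1}\omega(Sy,X_i)X_i\qquad\text{on }[i-1,i]. \]
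Note that $\omega(Sy,X_i)$ is constant on $[i-1,i]$.

Let $S(\tau)y=y$. Put $\tau_i=|[0,\tau]\cap[i-1,i]|$ and $x_i=\tau_iq^{-1}\omega(S(i-1)y,X_i)$. Then $\sum x_iX_i=0$, and $S(j-1)y=y+\sum_{i<j}x_iX_i$ whenever $\tau_j>0$. Therefore
\[ \sum_{i<j}x_ix_j\,\omega(X_i,X_j)=\sum_jx_j\,\omega(S(j-1)y,X_j)=\sum_{\tau_j>0}\frac{q\,x_j^2}{\tau_j}\geq q|x|^2. \]
So $x=0$, and $y$ is fixed by $S(\tau')$ for all $\tau'\leq\tau$. Hence the dimension of the fixed space of $S(\tau)$ is non-increasing.

The graph $\Lambda(\tau)$ of $S(\tau)$ is Lagrangian in $\bar V\oplus V$, for the form $\hat\omega=(-\omega)\oplus\omega$. Identify this space with $\C^{d'}$, $d'\leq d$, so that $\Lambda(0)=\R^{d'}$. Write $\Lambda(\tau)=\Phi(\tau)\R^{d'}$, where $\Phi$ is unitary, $\Phi(0)=1$, and $\Phi^{-1}\dot\Phi=\sqrt{-1}\,R$ with $R$ real symmetric. The matrix $R$ represents the quadratic form $\hat\omega(Z,\dot Z)$ on $\Lambda$. On $[i-1,i]$ this form is $q^{-1}\hat\omega(Z,\hat X_i)^2$, where $\hat X_i=(0,X_i)$. It is non-negative and has rank at most one. If $\Pi$ is the orthogonal projection to $\Lambda$, we get
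\begin{equation}\label{eq:speed}
\|\dot\Pi\|=\|R\|=\tr R=q^{-1}\dist(\hat X_i,\Lambda)^2.
\end{equation}

Write the eigenvalues of $\Phi\Phi^{\mathsf T}$ as $e^{2\sqrt{-1}\,\theta_l}$, with $\theta_l$ continuous and $\theta_l(0)=0$. Then $\sum_l\theta_l(\tau)=\int_0^\tau\tr R$. The number of $l$ with $\theta_l(\tau)\in\pi\Z$ is $\dim(\Lambda(\tau)\cap\Lambda(0))$, which is non-increasing. It would jump up at the first time that some $|\theta_l|$ reached $\pi$. Thus $|\theta_l|<\pi$ throughout, and the numbers $\ell_i=\int_{i-1}^i\tr R$ satisfy $\sum\ell_i\leq\pi d$.

By \eqref{eq:speed}, $\dist(\hat X_i,\Lambda)\leq\sqrt{q\ell_i}$ somewhere in $[i-1,i]$. Hence this distance is at most $\delta_i=\sqrt{q\ell_i}+\ell_i$ on the whole interval. As $\Lambda(i)$ is Lagrangian, $|\omega(X_i,X_{i+1})|\leq\delta_i+\delta_{i+1}$. Summing and using the Cauchy--Schwarz inequality contradicts the hypothesis.
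\end{proof}

The second lemma bounds from below the index of the second variation at all singular controls. Large index is the usual sufficient condition for local openness \cite[Chapter 20]{AS}, and it is used in \cite{ABL} to show that certain singular curves do not affect homotopy types.

\begin{lemma}\label{lem:index}
There is $T_1>0$ such that, for every $u\in\cU_{T_1}$ and every unit vector $\mu$ orthogonal to the image of $L_u$, the form $\langle\mu,Q_u\rangle$ is positive definite on a subspace of $\cU_{T_1}$ of dimension $d+1$.
\end{lemma}

\begin{proof}
The hypothesis gives $\langle\mu,b\rangle\equiv\langle\mu,c\rangle\equiv0$. All the constants below are independent of $u$ and $\mu$.

To an interval $J=[r,r']$ we attach the two measures $\delta_r$ and $(\delta_{r'}-\delta_r)/|J|$. The map $L_u$ sends them to $b(r)$ and to the mean of $c$ on $J$. We claim that, if $J$ has size at least $\lambda>0$, then $\langle\mu,Q_u\rangle$ is bounded on both by a constant depending only on $\lambda$. On the first it vanishes. On the second it equals $-\omega_\mu(b(r),b(r'))/(2|J|^2)$, and
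\[ \omega_\mu(b(r),b(r'))=\int_J\omega_\mu(b(t),c(t))\,dt+O(|J|^2). \]
So it suffices to show that $|\omega_\mu(b(t),c(t))|\leq C_\lambda|J|$ for $t\in J$. This is clear if $|J|\geq\lambda/2$. Otherwise $\osc_Jv\geq\lambda/2$. Consider
\[ \varphi(\theta)=\langle\mu,\Ad_{g(t)e^{\theta B}}[A,B]\rangle. \]
For $t'\in J$, the point $g(t')$ is within $|A||J|$ of $g(t)e^{(v(t')-v(t))B}$. Since $\langle\mu,c(t')\rangle=0$, we get $\varphi=O(|J|)$ on $[0,\lambda/4]$ or on $[-\lambda/4,0]$. The function $\varphi$ lies in a fixed finite-dimensional space of analytic functions, so $|\varphi'(0)|\leq C_\lambda|J|$. As $\varphi'(0)=\omega_\mu(b(t),c(t))$, the claim is proved.

Fix $\lambda<1/4$ small compared with $\kappa$. Cut an interval of size $1$ into pieces of sizes in $[\lambda,2\lambda]$, and apply condition (b). The curves $b$ and $c$ vary by $O(\lambda)$ on each piece, so at a cost $O(\lambda)$ we may take $s$ and $t$ in different pieces. This gives measures $m,m'$ attached to different pieces with $|\omega_\mu(L_um,L_um')|\geq\kappa/2$.

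A time interval of length $N$ contains $N$ consecutive intervals of size $1$. After scaling by a fixed constant, it therefore carries measures $m_1,\dots,m_{2N}$, each preceding the next, such that the vectors $X_i=L_um_i$ satisfy
\[ \|X_i\|_\mu\leq1,\qquad 2|\langle\mu,Q_u(m_i)\rangle|<q,\qquad \sum_i|\omega_\mu(X_i,X_{i+1})|\geq\kappa'N. \]
Here $q,\kappa'>0$ are independent of $N$. Fix $N$ with $\kappa'N>2\pi d+2\sqrt{2\pi dqN}$. By Lemma \ref{lem:area} and \eqref{eq:cross}, some combination $m=\sum x_im_i$ has $L_um\in\ker\ad_\mu$ and $\langle\mu,Q_u(m)\rangle>0$.

Let $T_1=(d+1)N$, and take one such measure in each of $d+1$ consecutive intervals. By \eqref{eq:cross} they are mutually orthogonal for $\langle\mu,Q_u\rangle$. Sufficiently fine mollifications of them span the required subspace.
\end{proof}

\subsection{Approximation}

\begin{proposition}\label{prop:track}
There is $T_2>0$ such that $(A,B)$ is $\e$--tracking in time $T_2$ for every $\e>0$.
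\end{proposition}

We prove this by convexifying \eqref{eq:goh}, as in \cite{AC}. Let $\ft$ be the Lie algebra of $K$, let $\fm=\ft^\perp$, and let $\cC$ be the convex hull of $\Ad_KA$. All points of $\cC$ have the same $\ft$-component. For $0\neq\eta\in\fm$, the function $y\mapsto\langle\eta,\Ad_yA\rangle$ on $K$ has mean zero. By condition (a) it does not vanish identically, since distinct roots are distinct characters. Hence there is $\gamma_0>0$ with
\begin{equation}\label{eq:support}
\max_{X\in\cC}\langle\eta,X\rangle\geq\gamma_0|\eta|\qquad\text{for all }\eta\in\fm.
\end{equation}
Set $\ell=2\pi dn/\gamma_0$ and $T_2=(d+n)\ell$. Let $\cR$ be the set of measurable maps $a:[0,T_2]\to\cC$, with the weak $L^2$ topology. It is compact and convex. Define $\cE(a)=h(T_2)$, where $\dot h=ha$ and $h(0)=1$. The map $\cE:\cR\to G$ is continuous.

\subsubsection{Local maxima}
We claim that if $\phi$ is a smooth function and $\phi\circ\cE$ has a local maximum at $a$, then $d\phi$ vanishes on the subspace $\cE(a)\fm$.

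Define $\mu$ by $d\phi(X\cE(a))=\langle\mu,X\rangle$. Let $\mu_t=\Ad_{h(t)}^{-1}\mu$, and let $\eta_t$ be its $\fm$-component. The claim is that $\eta_{T_2}=0$. Differentiating along segments in $\cR$ gives the maximum principle
\begin{equation}\label{eq:max}
\langle\mu_t,a(t)\rangle=\max_{X\in\cC}\langle\mu_t,X\rangle\qquad\text{for almost every }t.
\end{equation}
For $X\in\ft$ write $X(t)=\Ad_{h(t)}X$. Since $\cC$ is $K$-invariant, \eqref{eq:max} implies that $\frac{d}{dt}\langle\mu_t,X\rangle=\langle\mu_t,[a,X]\rangle=0$. So the $\ft$-component of $\mu_t$ is constant, and hence so is $\varrho=|\eta_t|$. Suppose that $\varrho>0$.

Let $X$ run over an orthonormal basis of $\ft$. All roots have squared length $2$, so $-\sum_X\ad_X^2$ is twice the projection to $\fm$. By \eqref{eq:support} and \eqref{eq:max},
\[ \sum_X\omega_\mu(X(t),\dot X(t))=2\langle\eta_t,a(t)\rangle\geq2\gamma_0\varrho,\qquad \|X(t)\|_\mu^2\leq|[\eta_t,X]|\leq2\varrho. \]
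Thus on each interval of length $\ell$, one of the curves $\beta=X(t)/\sqrt{2\varrho}$ satisfies $\|\beta\|_\mu\leq1$ and $\int\omega_\mu(\beta,\dot\beta)>2\pi d$. The constant $\varrho$ has cancelled, which is why $\ell$ is uniform. For a fine subdivision $(t_i)$ we have $\sum\omega_\mu(\beta(t_i),\beta(t_{i+1}))>2\pi d$. Lemma \ref{lem:area}, with $q$ small, then gives multiples $Z_i$ of $X$ such that
\[ \sum_iZ_i(t_i)\in\ker\ad_\mu,\qquad \sum_{i<j}\omega_\mu(Z_i(t_i),Z_j(t_j))>0. \]

Do this on each of the $d+n$ consecutive intervals of length $\ell$. Since $\dim\fg+\dim\ft<d+n$, a non-trivial linear combination of the resulting systems, which we again denote by $(t_i,Z_i)$, satisfies $\sum Z_i=0$ and $\sum Z_i(t_i)=0$. Its area is still positive, because the cross terms between different intervals vanish. Define $a^s\in\cR$ by
\[ a^s(t)=\Ad_{\exp(s\sum_{t_i<t}Z_i)}a(t). \]
Its trajectory is $\big(\prod_{t_i<t}e^{sZ_i(t_i)}\big)h(t)\exp(-s\sum_{t_i<t}Z_i)$, with the factors ordered by increasing time. Consequently $\cE(a^s)=\big(\prod_ie^{sZ_i(t_i)}\big)\cE(a)$, and
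\[ \phi(\cE(a^s))=\phi(\cE(a))+\frac{s^2}{2}\sum_{i<j}\omega_\mu(Z_i(t_i),Z_j(t_j))+O(s^3). \]
This contradicts local maximality and proves the claim.

\subsubsection{Components}\label{sssec:components}
Let $D\subset G$ be open and connected, and let $O$ be a component of $\cE^{-1}(D)$. We show that $\cE(O)=D$. The set $O$ is open because $\cR$ is locally connected, and $F=\cE(O)$ is closed in $D$ because $\cR$ is compact.

We use Bony's invariance theorem \cite[Th\'eor\`eme 2.1]{Bo}, in the following form. Let $Y$ be a smooth vector field such that $Y\phi(x)=0$ whenever $\phi$ is smooth and $\phi|_F$ has a local maximum at $x$. Then every integral curve of $Y$ in $D$ that meets $F$ lies in $F$. By the claim above, this applies to the left-invariant fields defined by $\fm$. These are bracket-generating, so $F=D$ by the Chow--Rashevskii theorem.

\subsubsection{Genuine controls}
Fix $u\in\cU_{T_2}$, and let $\mathcal V\subset\cU_{T_2}$ be the set of controls with the same integral as $u$. Define $\iota:\mathcal V\to\cR$ by sending the control with primitive $v$ to $\Ad_{e^{vB}}A$. By \eqref{eq:goh},
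\[ Y_u(u'-u)=\cE(\iota u')\,\cE(\iota u)^{-1}\qquad\text{for }u'\in\mathcal V. \]
The image of $\iota$ is dense. Indeed, step functions with values in $\Ad_KA$ are weakly dense in $\cR$, the group $e^{\R B}$ is dense in $K$, and a real step function is a limit in measure of smooth functions with prescribed end values.

Next, $\iota^{-1}(O)$ is path-connected for every convex open $O\subset\cR$. This is the usual mixing argument of convex integration \cite{Gr}. Let $u_0,u_1\in\iota^{-1}(O)$ have primitives $v_0,v_1$. Take a smooth family $\chi_s:\R/\Z\to[0,1]$ with $\chi_0=0$ and $\chi_1=1$, such that $\chi_s$ is the indicator function of $[0,s]$ outside a set of measure $\delta$. The derivatives $u_s$ of
\[ v_s(t)=v_0(t)+\chi_s(Nt)\,(v_1(t)-v_0(t)) \]
form a path in $\mathcal V$. For $\delta$ small and $N$ large, $\iota u_s$ is weakly close to $(1-s)\iota u_0+s\,\iota u_1$, uniformly in $s$, and so lies in $O$. By density and a chain of convex open sets, $\iota^{-1}(O)$ is then path-connected for every connected open $O$.

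Now let $\xi\in\fg$ and $\e>0$. Cover consecutive arcs of the path $e^{s\xi}\cE(\iota u)$ by open balls $D_1,\dots,D_m$ of diameter less than $\e$, and put $D_{m+1}=D_m$. Starting from $u_0=u$, suppose that $\cE(\iota u_{i-1})\in D_i$. Let $O$ be the component of $\cE^{-1}(D_i)$ containing $\iota u_{i-1}$. By \S\ref{sssec:components}, the open set $O\cap\cE^{-1}(D_{i+1})$ is non-empty, so it contains some $\iota u_i$. Join $u_{i-1}$ to $u_i$ inside $\iota^{-1}(O)$ while $s$ runs over the $i$-th arc. Concatenating these paths proves Proposition \ref{prop:track}.\hfill$\square$

\subsection{Correction}

\begin{proposition}\label{prop:correct}
Let $\dim P\leq k$, let $T\geq(k+1)T_1$, and let $u:P\to\cU_T$ be continuous. There is $r_0>0$ such that every continuous $f:P\to G$ with $\dist(f,E\circ u)\leq r_0$ has the form $f=E\circ\tilde u$, where $\tilde u$ is continuous and $\tilde u(z)=u(z)$ whenever $f(z)=E(u(z))$.
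\end{proposition}

\begin{proof}
Let $I_j=[jT_1,(j+1)T_1]$ for $0\leq j\leq k$. We first find a neighbourhood $\mathcal N$ of $u(P)$ and constants $0<\gamma\leq\Gamma$ with the following property. For every $u'\in\mathcal N$, every unit vector $\mu$ and every $j$, there are $w_1,w_2$ of norm at most $1$, supported in $I_j$, such that
\begin{equation}\label{eq:push}
L_{u'}w_1=0,\qquad Z=Q_{u'}(w_1)+L_{u'}w_2\ \text{ satisfies }\ \langle\mu,Z\rangle\geq\gamma,\quad|Z|\leq\Gamma.
\end{equation}
By compactness it is enough to do this near one pair $(u_0,\mu_0)$, for one $j$. If $\langle\mu_0,L_{u_0}w\rangle\neq0$ for some $w$ supported in $I_j$, take $w_1=0$ and let $w_2$ be a multiple of $w$. Otherwise Lemma \ref{lem:index} gives a space of dimension $d+1$ on which $\langle\mu,Q_{u'}\rangle$ is uniformly positive definite, for all $(u',\mu)$ near $(u_0,\mu_0)$. This space contains a unit vector $w_1\in\ker L_{u'}$, and we take $w_2=0$.

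The variation $w_1$ is the loop, and we adjust its area by scaling. By \eqref{eq:magnus}, the path $w(\tau)=\sqrt\tau\,w_1+\tau w_2$ satisfies
\[ \log Y_{u'}(w(\tau))=\tau Z+O(\tau^{3/2}). \]

Set $\lambda=\gamma/(2\Gamma^2)$ and $\theta=(1-\gamma^2/(4\Gamma^2))^{1/2}\in(1/2,1)$. Suppose that $u':P\to\mathcal N$ is continuous and that $f=e^\xi E(u')$, with $\xi$ continuous, $|\xi|\leq r$ and $r$ small. If $|\xi(z_0)|\geq r/2$, apply \eqref{eq:push} to $u'(z_0)$ and $\mu=\xi(z_0)/|\xi(z_0)|$. This gives paths $w^{z_0,j}$ and vectors $Z^{z_0,j}$. If $|\xi(z_0)|<r/2$, let all of them be zero. In both cases
\begin{equation}\label{eq:contract}
|\xi(z_0)-\lambda rZ^{z_0,j}|\leq\theta r.
\end{equation}
Choose a neighbourhood of $z_0$ on which $\xi(z)$ and $\log Y_{u'(z)}(w^{z_0,j}(\tau))$, for $0\leq\tau\leq\lambda r$, differ from their values at $z_0$ by less than $r^{3/2}$. With a subordinate coloured partition of unity, put
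\[ u''(z)=u'(z)+\sum_\nu w^{z_\nu,j(\nu)}\big(\lambda r\rho_\nu(z)\big). \]
By \eqref{eq:product}, $f=e^{\xi''}E(u'')$, where
\[ \xi''(z)=\sum_\nu\rho_\nu(z)\big(\xi(z_\nu)-\lambda rZ^{z_\nu,j(\nu)}\big)+O(r^{3/2}). \]
The implied constant does not depend on $u'$, $f$ or the cover, since at most $k+1$ terms are present at each point. For small $r$, \eqref{eq:contract} gives $|\xi''|\leq\frac12(1+\theta)r$. Moreover $\|u''-u'\|=O(\sqrt r)$. If $\xi(z)=0$, then $z$ belongs only to neighbourhoods with $|\xi(z_\nu)|<r^{3/2}<r/2$, and so $u''(z)=u'(z)$.

Iterate this step, starting from $u$ and $r=r_0$. The errors decay geometrically and the total displacement is $O(\sqrt{r_0})$. For small $r_0$ all the iterates therefore take values in $\mathcal N$, and they converge uniformly to the required $\tilde u$.
\end{proof}

\subsection{Conclusion of the proof}\label{ssec:end}

Let $T_0=\max(T_1,T_2)$ and $T\geq(2k+3)T_0$. Consider a lifting problem $(u,f)$ over $P$, with $\dim P\leq k$. Split each control as $u=(u',u'')$, where $u'$ has duration $(k+2)T_0$. Then $E(u)=E(u')E(u'')$, and $u''$ has duration at least $(k+1)T_0$.

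Regard $u'$ as a family over $P\times[0,1]$, constant in $s$, and let $r_0$ be given by Proposition \ref{prop:correct}. By Propositions \ref{prop:lifts} and \ref{prop:track}, the problem $(u'',E(u')^{-1}f)$ has an $r_0$--lift $u_s''$. The map $f_sE(u''_s)^{-1}$ is then $r_0$-close to $E(u')$, and equal to it at $s=0$. Proposition \ref{prop:correct} writes it as $E(u_s')$, with $u_0'=u'$. Thus $(u'_s,u''_s)$ is an exact lift of $f$ starting at $u$.

In particular paths lift, so every fibre $F=E^{-1}(W)$ is non-empty. The usual argument \cite[proof of Theorem 4.41]{Ha} shows that $\pi_j(\cU_T,F)\to\pi_j(G,W)$ is bijective for $1\leq j\leq k$ and surjective for $j=k+1$. Both $\cU_T$ and the space of paths starting at $1$ are contractible, and the trajectory map commutes with their projections to $G$. Hence $F\to\Omega_W$ is $k$-connected. Since $G$ is simply connected, $F$ is path-connected. Together with Proposition \ref{prop:generic}, this proves Theorem \ref{thm:main}.\hfill$\square$

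\medskip
The order of the range is optimal for every pair $(A,B)$. Let $K$ be a maximal torus containing $e^{\R B}$. By \eqref{eq:goh}, trajectories project to paths of speed at most $|A|$ in $G/K$. So the composition $F\to\Omega G\to\Omega(G/K)$ factors, up to homotopy, through a manifold of broken geodesics of dimension at most $C(T+1)$. The inclusion $K\to G$ is null-homotopic, so $\Omega(G/K)\simeq\Omega G\times K$ and the second arrow is injective in homology. Since $H_{2j}(\Omega G)\neq0$ for all $j\geq0$ \cite{Bt}, the trajectory map can be $k$-connected only if $k\leq C(T+1)+1$.

\section{Arbitrary Controllable Systems}

Without any genericity, homotopies still lift approximately. The time required now depends on the accuracy.

\begin{theorem}\label{thm:all}
Let the system be controllable, and let $k\geq1$ and $\e>0$. For all sufficiently large $T$, every lifting problem over a compact polyhedron of dimension at most $k$ has an $\e$--lift. In particular, any two controls in $\cU_T$ with the same endpoint $W$ are joined by a path of controls whose endpoints are within $\e$ of $W$.
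\end{theorem}

\begin{proof}
The last assertion follows from the case $k=1$. The segment between the two controls maps to a loop at $W$. Take an $\e$--lift of a based null-homotopy of this loop, and follow the other three sides of the square. By Proposition \ref{prop:lifts}, it remains to show that for every $\e$ the pair $(A,B)$ is $\e$--tracking in some time.

For $u\in\cU_1$, consider smooth functions $\psi$ on $[0,1]$ with $\psi(0)=0$ and $|\psi|\leq1$. Let $\Sigma(u)$ be the closure of the set of vectors
\[ L_u\dot\psi=\psi(1)b(1)-\int_0^1\psi c. \]
It is symmetric and uniformly bounded. It contains every $b(t)$, and every $\int\varphi c$ with $|\varphi|\leq1$. The trajectory of $u+s\dot\psi$ is $y\,g\,e^{s\psi B}$, where $\dot y=y\Ad_g(\Ad_{e^{s\psi B}}A-A)$ and $y(0)=1$. Hence, uniformly in $u$ and $\psi$,
\begin{equation}\label{eq:step}
Y_u(s\dot\psi)=\exp\big(sL_u\dot\psi+O(s^2)\big).
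\end{equation}
Let $\cS$ be the closure, in the Hausdorff metric, of the family of all conjugates of the sets $\Sigma(u)$. It is compact.

We claim that every $\Sigma\in\cS$ generates $\fg$. After a conjugation, $\Sigma=\lim\Sigma(u_j)$, and we may assume that the curves $h_j$ of \eqref{eq:goh} converge uniformly to a Lipschitz curve $h$. Let $\fh$ be the subalgebra generated by $\Sigma$, and let $\fh_t=\Ad_{h(t)}^{-1}\fh$. Then $B\in\fh_t$, so $\fh_t$ is invariant under $\Ad_{e^{\theta B}}$. It follows that $\dist(c_j(t),\fh)\to\dist([A,B],\fh_t)$ uniformly. Since $\int\dist(c_j,\fh)\to0$, we get $[A,B]\in\fh_t$, and so $\Ad_{e^{\theta B}}A-A\in\fh_t$ for all $\theta$.

In the limit, $h^{-1}\dot h-A\in\fh_t$ almost everywhere. Therefore $y=he^{-tA}$ satisfies $\dot yy^{-1}\in\fh$ and normalizes $\fh$. From $\Ad_hB\in\fh$ we deduce that $\Ad_{e^{tA}}B\in\fh$ for $t\in[0,1]$. Thus $\fh$ contains all the vectors $\ad_A^mB$. They generate a non-zero subalgebra normalized by $A$ and $B$, which is an ideal. As $\fg$ is simple, the claim follows.

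Fix $\Sigma\in\cS$ and a finite $\e/3$-net in the unit ball of $\fg$. By the Chow--Rashevskii theorem, for each $\xi$ in the net the path $e^{s\xi}$ is $\e/3$-close to a reparametrization of a path $\sigma$ which starts at $1$ and has piecewise constant velocity $\sigma^{-1}\dot\sigma\in\Sigma$. Let $\tau_*$ bound the durations of these paths. Given $\delta>0$, divide each of them into at most $N$ steps of constant velocity and duration at most $\delta$.

To a control and a unit time interval $[t,t+1]$, attach the set of the restricted control, conjugated by $g(t)$. Suppose that for $N$ non-overlapping unit intervals this set is $\delta$-close to $\Sigma$. We perform the steps one after another, using variations $s\dot\psi$ on these intervals in increasing order. By \eqref{eq:product} and \eqref{eq:step}, the accumulated error is $O(\tau_*\delta)$, which is less than $\e/3$ for a suitable $\delta$. This determines numbers $\delta(\Sigma)$ and $N(\Sigma)$.

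Finally, cover $\cS$ by finitely many balls, with centres $\Sigma_i$ and radii $\delta(\Sigma_i)$. Every control of duration $\sum_iN(\Sigma_i)$ has, for some $i$, at least $N(\Sigma_i)$ unit intervals whose sets lie in the $i$-th ball. Hence $(A,B)$ is $\e$--tracking in that time.
\end{proof}

\begin{thebibliography}{RHR}

\bibitem[Ag]{Ag} A.~Agrachev, \emph{Geometry of optimal control problems and Hamiltonian systems}, in Nonlinear and Optimal Control Theory, Lecture Notes in Math. 1932, Springer, 2008; arXiv:math/0506197.

\bibitem[AB]{AB} A.~Agrachev, I.~Beschastnyi, \emph{Jacobi fields in optimal control I: Morse and Maslov indices}, arXiv:1810.02960.

\bibitem[ABL]{ABL} A.~Agrachev, F.~Boarotto, A.~Lerario, \emph{Homotopically invisible singular curves}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1603.08937.

\bibitem[AC]{AC} A.~Agrachev, T.~Chambrion, \emph{An estimation of the controllability time for single-input systems on compact Lie groups}, ESAIM Control Optim. Calc. Var. 12 (2006), 409--441.

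\bibitem[AS]{AS} A.~Agrachev, Yu.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem[Ax]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem[BL]{BL} F.~Boarotto, A.~Lerario, \emph{Homotopy properties of endpoint maps and a theorem of Serre in subriemannian geometry}, arXiv:1502.07452.

\bibitem[Bo]{Bo} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem[Bt]{Bt} R.~Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. 5 (1958), 35--61.

\bibitem[CMS]{CMS} E.~Caponio, A.~Masiello, S.~Suhr, \emph{On homotopy properties of solutions of some differential inclusions in the $W^{1,p}$-topology}, arXiv:2404.07614.

\bibitem[CP]{CP} R.~Casals, \'A.~del Pino, \emph{Classification of Engel knots}, Math. Ann. 371 (2018), 391--404.

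\bibitem[Ch]{Ch} E.~M.~Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem[CJT]{CJT} Y.~Chitour, F.~Jean, E.~Tr\'elat, \emph{Singular trajectories of control-affine systems}, SIAM J. Control Optim. 47 (2008), 1078--1095.

\bibitem[DR]{DR} J.~Dominy, H.~Rabitz, \emph{Dynamic homotopy and landscape dynamical set topology in quantum control}, J. Math. Phys. 53 (2012), 082201.

\bibitem[FW]{FW} Y.~Fan, R.-B.~Wu, T.-S.~Ho, G.~V.~Bhole, H.~Rabitz, \emph{The top manifold connectedness of quantum control landscapes}, arXiv:2409.15139.

\bibitem[FS]{FS} P.~de Fouquieres, S.~G.~Schirmer, \emph{A closer look at quantum control landscapes and their implication for control optimization}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 16 (2013); arXiv:1004.3492.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

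\bibitem[RHR]{RHR} H.~Rabitz, M.~Hsieh, C.~Rosenthal, \emph{Quantum optimally controlled transition landscapes}, Science 303 (2004), 1998--2001.

\bibitem[Sa]{Sa} A.~V.~Sarychev, \emph{On homotopy properties of the space of trajectories of a completely nonholonomic differential system}, Soviet Math. Dokl. 42 (1991), 674--678.

\end{thebibliography}

\end{document}
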